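\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rno}{\mathbb{R}^{n+1}}
\newcommand{\bd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Af}{|A|^2_f}
\newcommand{\jx}{\langle x\rangle}

\title{Concave curvature flows on entire $k$-convex graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper concerns entire graphs $\Sigma_t=\{(x,u(x,t)):x\in\rn\}$, $n\ge2$, which move along their upward unit normal $\vec n$ by a function $f$ of the principal curvatures $\lambda=(\lambda_1,\dots,\lambda_n)$. In terms of a parametrization $F$, or of the function $u$, the equation is
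\begin{equation}\label{flow}
\frac{\bd}{\bd t}F=f(\lambda)\,\vec n,\qquad\text{or}\qquad u_t=\sqrt{1+|Du|^2}\,f(\lambda). \tag{$*_f$}
\end{equation}
Let $S_k$ be the $k$-th elementary symmetric polynomial, with $S_0=1$, and let
$$\Gamma_k=\{\lambda\in\rn: S_1(\lambda)>0,\dots,S_k(\lambda)>0\}.$$
Let $\Gamma$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. A \emph{concave speed} on $\Gamma$ is a symmetric concave function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$, homogeneous of degree one, such that
$$f>0\ \text{ and }\ f_i:=\frac{\bd f}{\bd\lambda_i}>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\bd\Gamma.$$
The main examples on $\Gamma_k$ are $(S_k/S_l)^{1/(k-l)}$, $0\le l<k$. They include $Q_k=S_k/S_{k-1}$ and $S_k^{1/k}$. A hypersurface, or a function whose graph it is, is \emph{admissible} if $\lambda\in\Gamma$ at every point, and \emph{$k$-convex} if $\lambda\in\Gamma_k$ at every point. A \emph{solution} of \eqref{flow} on $[0,T]$ is a function $u\in C^0(\rn\times[0,T])\cap C^{2,1}(\rn\times(0,T])$ which satisfies the equation with $\lambda\in\overline\Gamma$. Nothing is assumed at spatial infinity.

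\smallskip

Ecker and Huisken \cite{EH} proved that every locally Lipschitz entire graph has a smooth evolution by mean curvature for all time, however it behaves at infinity. Choi and Daskalopoulos \cite{CD} recorded as an open question whether this theory extends to fully nonlinear flows, and they settled the case of complete convex graphs under the $Q_k$-flow. Convex graphs moving by other speeds were treated in \cite{AS,CDKL,LL}, and Holland \cite{Ho} obtained interior estimates for the $S_k$-flow. Xiao \cite{X} removed the convexity assumption for a general class of concave speeds, for graphs whose height tends to $+\infty$ at infinity. Convexity or growth of the height supplies a compactly supported cut-off function, and the question is what happens without them.

We say that $f$ has the \emph{Ecker--Huisken property} if every smooth admissible $u_0:\rn\to\R$ is the initial value of a solution of \eqref{flow} which exists, and is smooth and admissible, for all $t>0$. Our main result shows that the answer depends on the cone and on the dimension.

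\begin{theorem}\label{thm:main}
Let $1\le k\le n$. Every concave speed on $\Gamma_k$ has the Ecker--Huisken property if and only if $k\in\{1,\,n-1,\,n\}$.
\end{theorem}

For instance, all concave speeds on the cone $\Gamma_2$ of positive scalar curvature have the property exactly when $n\le3$. Theorem \ref{thm:main} follows from the next two results.

\begin{theorem}[Long time existence]\label{thm:exist}
Let $f$ be a concave speed on $\Gamma$ and let $u_0:\rn\to\R$ be smooth and admissible. Assume one of the following:
\begin{enumerate}
\item[{\em (i)}] $\Gamma\supset\Gamma_{n-1}$ and $u_0$ is $(n-1)$-convex.
\item[{\em (ii)}] $\sum_if_i$ is bounded on $\Gamma$.
\item[{\em (iii)}] $u_0-\ell\to+\infty$ as $|x|\to\infty$, for some affine function $\ell$.
\end{enumerate}
Then \eqref{flow} has a solution with initial value $u_0$ which is smooth and admissible for all $t>0$.
\end{theorem}

The substance of this theorem is case (i). The other two cases need only explicit cut-off functions, and (iii) is essentially the setting of \cite{CD,X}. The second result requires neither concavity nor degree one.

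\begin{theorem}[Non-existence]\label{thm:non}
Let $2\le k\le n-2$. Let $f\ge0$ be a continuous symmetric function on $\overline\Gamma_k$ which is nondecreasing in each variable, homogeneous of degree $\alpha>0$, and zero on $\bd\Gamma_k$. Suppose that, for some $c,b>0$,
$$f\ge c\,S_k^{\,b}\quad\text{near the point }\ \lambda^*=(\underbrace{1,\dots,1}_{k-1},0,\dots,0),$$
where
\begin{equation}\label{eq:serrin}
2b\,(n-k)<(\alpha+1)(n-k-1).
\end{equation}
Then there is a smooth $k$-convex function $u_0:\rn\to\R$, with arbitrarily small Lipschitz constant, which is not the initial value of a solution of \eqref{flow} on $[0,T]$ for any $T>0$.
\end{theorem}

\begin{corollary}\label{cor}
The speed $(S_k/S_l)^{1/(k-l)}$ has the Ecker--Huisken property if $l=k-1$ or $k\ge n-1$. The conclusion of \emph{Theorem \ref{thm:non}} holds for it if
$$(n-k-1)(k-l-1)\ge2.$$
The same conclusion holds for the speed $S_k$ if $(n-k-1)(k-1)\ge3$.
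\end{corollary}

\begin{remark}[The classical flows]
Thus even short time existence fails for the flow by the square root of the scalar curvature when $n\ge5$, and for the scalar curvature flow when $n\ge6$. For $k\ge3$, the speed $S_k^{1/k}$ has the Ecker--Huisken property if and only if $k\ge n-1$. The only quotient that Corollary \ref{cor} does not decide is $(k,l)=(n-2,n-4)$, where \eqref{eq:serrin} becomes an equality. We leave that case open.
\end{remark}

\noindent{\em Discussion of the proofs}: A convex function of $k-1$ variables has $S_k=0$. It is therefore a stationary barrier, even if it has edges, and its sharpest edges are flat spaces of dimension $d=n-k+1$. When $d\ge3$, a smooth $k$-convex graph can lie below this barrier and approach it at infinity. Formally, its distance $h$ from such an edge obeys the fast diffusion equation $-h_t=h^{b-\alpha}(-\Delta h)^b$ on $\R^d$. Separation of variables leads to $-\Delta g=g^{p}$ with $p=(\alpha+1-b)/b$, and \eqref{eq:serrin} says that $p$ exceeds the Serrin exponent $d/(d-2)$. One then expects $h$ to vanish in finite time. We prove this with an explicit subsolution, and we use infinitely many edges, which are reached at times tending to zero. The singularities resemble the elliptic examples of Pogorelov and Urbas \cite{U}, but here they arise from smooth data and no boundary is present.

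For Theorem \ref{thm:exist} we approximate by closed hypersurfaces, as in \cite{CD}. The local estimates are those of \cite{CD,X}, based on the method of Sheng, Urbas and Wang \cite{SUW}, with the height replaced by a general subsolution. Curved cut-off functions of a similar kind appear in the elliptic work \cite{JJ}. The main task is to find enough of them on an arbitrary $(n-1)$-convex graph. We construct them by solving Dirichlet problems on large balls. A logarithmic capacity estimate, which reflects the fact that now $d=2$, shows that the solutions cannot stay bounded along curves of bounded geometry. We then use minimal discs to show that they cannot stay bounded at a single point.

\begin{notation}
The following conventions are used throughout.
\begin{enumerate}
\item For a symmetric matrix $M$ and $p\in\rn$, we denote by $\lambda(M,p)$ the ordered eigenvalues of $(1+|p|^2)^{-1/2}g^{-1/2}Mg^{-1/2}$, where $g=I+p\otimes p$. They are nondecreasing in $M$. The graph of $v$ has curvatures $\lambda(D^2v,Dv)$, and $S_k[v]:=S_k(\lambda(D^2v,Dv))$.
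\item $h_{ij}$ is the \emph{second fundamental form}, $\lambda_{\max}$ is its largest eigenvalue, and $\nu:=\langle\vec n,\vec e_{n+1}\rangle$. On a closed hypersurface $\vec n$ is the inner normal. Since $\Gamma\subset\Gamma_1$, we have $|\lambda_i|\le(n-1)\lambda_{\max}$.
\item $\cL:=f^{ij}\nabla_i\nabla_j$ is the \emph{linearized operator}, where $f^{ij}=\bd f/\bd h_{ij}$, and $\Af:=\sum_if_i\lambda_i^2$.
\item $K_0:=\{x_{n+1}\ge u_0(x)\}$, $B_r$ is the ball of radius $r$ about the origin of $\rn$, and $\jx:=\sqrt{1+|x|^2}$.
\end{enumerate}
\end{notation}

\section{Preliminaries}

In this section we explain how to glue admissible graphs, recall the evolution equations, and derive the estimate which will bound the gradient from above and the speed from below. Until Section \ref{sec:non}, $f$ is a concave speed on $\Gamma$.

We use the following standard facts (see \cite{CNS,SUW}). The symmetric matrices with eigenvalues in $\Gamma$ form a convex cone, which is preserved by adding nonnegative matrices, and $f$ is concave on it. On $\Gamma_k$ the matrix $\bd S_k/\bd h_{ij}$ is positive definite, with trace $(n-k+1)S_{k-1}$. If $\lambda\in\Gamma_{n-1}$, then $\lambda_i+\lambda_j>0$ for $i\ne j$.

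Let $\cP$ be the set of quadratic forms on $\rno$ whose restriction to every hyperplane has eigenvalues in $\Gamma$. It is a convex cone, and it is preserved by adding nonnegative forms. By interlacing, a form lies in $\cP$ as soon as its $n$ smallest eigenvalues form a point of $\Gamma$.

\begin{proposition}\label{prop:glue}
\emph{(i)} Let $w$ be smooth and admissible on a closed ball or annulus $D$. If $N$ is large, then $\Phi=e^{N(w(x)-x_{n+1})}-1$ satisfies $D^2\Phi\in\cP$ on $D\times\R$.

\emph{(ii)} Let $w_1,w_2$ be smooth and admissible on $\{r\le|x|\le2r\}$, with $w_1>w_2$ on $\bd B_r$ and $w_1<w_2$ on $\bd B_{2r}$. Then there is a smooth admissible function on this annulus which equals $w_1$ near $\bd B_r$ and $w_2$ near $\bd B_{2r}$.
\end{proposition}

\begin{proof}
(i) With $\rho=w-x_{n+1}$, the form $D^2\Phi$ is a positive multiple of $D^2\rho+N\,D\rho\otimes D\rho$. As $N\to\infty$, the $n$ smallest eigenvalues of the latter converge uniformly to those of $D^2\rho$ on $(D\rho)^\perp$. These are $|D\rho|\,\lambda(D^2w,Dw)\in\Gamma$.

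(ii) Let $\Phi_1,\Phi_2$ be given by (i). For small $\sigma>0$, let $m$ be a smooth convex function with $m(s)=|s|$ for $|s|\ge\sigma$, and set $2\Phi=\Phi_1+\Phi_2+m(\Phi_1-\Phi_2)$. Then $D\Phi$ is a convex combination of $D\Phi_1$ and $D\Phi_2$, and $D^2\Phi$ is the same combination of the Hessians plus a nonnegative form. Hence $\bd_{n+1}\Phi<0$ and $D^2\Phi\in\cP$. So $\{\Phi=0\}$ is a smooth admissible graph, and for small $\sigma$ it has the required form near the boundary.
\end{proof}

\begin{proposition}\label{prop:evol}
Let $F$ be a smooth admissible solution of \eqref{flow}. Then
\begin{align}
(\bd_t-\cL)\,\Phi(F,t)&=\Phi_t-f^{ij}D^2\Phi(F_i,F_j),\label{eq:Phi}\\
(\bd_t-\cL)\,h^i_j&=f^{pq,rs}\nabla^ih_{pq}\nabla_jh_{rs}+\Af\,h^i_j,\label{eq:h}
\end{align}
for every smooth function $\Phi$ on $\rno\times\R$. Moreover, for any $Y\in\rno$ and $R\in\R$, the three functions $f$, $\nu$ and $\langle Y-F,\vec n\rangle-2(R-t)f$ solve
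\begin{equation}\label{eq:jac}
(\bd_t-\cL)\,\zeta=\Af\,\zeta.
\end{equation}
\end{proposition}

\begin{proof}
By homogeneity $\cL F=f\vec n=\bd_tF$, which gives \eqref{eq:Phi}. The equations for $h^i_j$ and $f$, and the identity $\bd_t\vec n=-\nabla f$, are in \cite{A}. The Codazzi equations give $\cL\vec n=-\nabla f-\Af\vec n$. Hence $\nu$ solves \eqref{eq:jac}, and $s=\langle Y-F,\vec n\rangle$ satisfies $(\bd_t-\cL)s=\Af s-2f$. The last assertion follows.
\end{proof}

Let $F:M^n\times[0,T]\to\rno$ be a smooth admissible solution with $M^n$ closed. A \emph{cut-off function} is a continuous function $\psi\ge0$ on $M^n\times[0,T]$ which is smooth and satisfies $(\bd_t-\cL)\psi\le0$ on $\{\psi>0\}$.

\begin{theorem}[Gradient and speed estimate]\label{thm:grad}
If $\psi$ is a cut-off function and $\zeta$ is a positive solution of \eqref{eq:jac} on $M^n\times[0,T]$, then
$$\psi\,\zeta^{-1}\le\sup_{M^n}\,(\psi\,\zeta^{-1})(\cdot,0).$$
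\end{theorem}

\begin{proof}
Where it is positive, $q=\psi/\zeta$ satisfies $(\bd_t-\cL)q\le2f^{ij}\nabla_i\log\zeta\,\nabla_jq-\Af q$. So it has no positive maximum at a positive time.
\end{proof}

\section{Curvature estimate}

We now bound $\lambda_{\max}$ on the support of a cut-off function. The test function is that of \cite{SUW,X}. We include the proof in order to show that it uses only the differential inequality for $\psi$, and no further condition on $f$.

\begin{theorem}[Curvature estimate]\label{thm:curv}
Let $\psi$ be a cut-off function on a closed admissible solution. Suppose that $\nu\ge2a>0$ and $\psi+|\nabla\psi|\le B$ on $\{\psi>0\}$. Then
$$\psi^3\lambda_{\max}\le\max\Big\{24B^3a^{-3},\ a^{-1}\sup_{M^n}(\psi^3\lambda_{\max})(\cdot,0)\Big\}.$$
\end{theorem}

\begin{proof}
Let $Z$ be the maximum of $\psi^3\lambda_{\max}/(\nu-a)$ on $\{\psi>0\}$. Since $a\le\nu-a\le1$, we may assume that it is attained at a point $(p_0,t_0)$ with $t_0>0$, and it suffices to show that $\psi\lambda_{\max}\le24Ba^{-2}$ there. Choose an orthonormal frame of principal directions at this point, with $\lambda_1=\dots=\lambda_r>\lambda_{r+1}\ge\dots\ge\lambda_n$.

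The smooth function $\varphi=Z(\nu-a)\psi^{-3}$ touches $\lambda_{\max}$ from above at $(p_0,t_0)$. Hence $\bd_t\varphi\le\bd_th^1_1$ there, and \cite[Lemma 5]{BCD}, applied to $-h_{ij}$, gives
$$\nabla_i\varphi=\nabla_ih_{11},\qquad \nabla_i\nabla_i\varphi\ge\nabla_i\nabla_ih_{11}+2\sum_{j>r}\frac{(\nabla_ih_{1j})^2}{\lambda_1-\lambda_j}.$$
By concavity (see \cite{A,SUW}),
$$f^{pq,rs}\nabla_1h_{pq}\nabla_1h_{rs}\le2\sum_{j>r}\frac{f_1-f_j}{\lambda_1-\lambda_j}(\nabla_1h_{1j})^2.$$
We insert these in \eqref{eq:h}, keep the first sum only for $i=1$, and use $\nabla_1h_{1j}=\nabla_j\varphi$. This gives
\begin{equation}\label{eq:up}
(\bd_t-\cL)\log\varphi\le\Af+\sum_ic_if_i(\nabla_i\log\varphi)^2,
\end{equation}
where $c_i=1$ for $i\le r$ and $c_i=1-2\lambda_1/(\lambda_1-\lambda_i)$ for $i>r$.

Set $m_i=\nabla_i\nu/(\nu-a)$ and $q_i=\nabla_i\psi/\psi$, so that $\nabla_i\log\varphi=m_i-3q_i$. The definition of $\varphi$, together with \eqref{eq:jac} and $(\bd_t-\cL)\psi\le0$, yields
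$$(\bd_t-\cL)\log\varphi\ge\frac{\nu}{\nu-a}\Af+\sum_if_i(m_i^2-3q_i^2).$$
Comparing with \eqref{eq:up}, we obtain
\begin{equation}\label{eq:E}
\sum_if_iE_i\le0,\qquad E_i:=a\lambda_i^2+m_i^2-3q_i^2-c_i(m_i-3q_i)^2.
\end{equation}

If $|\lambda_i|<\lambda_1/3$, then $c_i\le-\frac12$. Since $m_i^2+\frac12(m_i-3q_i)^2\ge3q_i^2$, we get $E_i\ge0$. If $|\lambda_i|\ge\lambda_1/3$, we use $c_i\le1$, $|m_i|\le|\lambda_i|/a$ and $|q_i|\le B/\psi$ to get
$$E_i\ge a\lambda_i^2+6m_iq_i-12q_i^2\ge a\lambda_i^2-\frac{6B|\lambda_i|}{a\psi}-\frac{12B^2}{\psi^2}.$$
This is positive when $\psi|\lambda_i|\ge8Ba^{-2}$. So if $\psi\lambda_1\ge24Ba^{-2}$, then all $E_i\ge0$ and $E_1>0$, contradicting \eqref{eq:E}.
\end{proof}

\section{Capacity estimate}

This section produces the cut-off functions for $(n-1)$-convex graphs. Here $\Gamma=\Gamma_{n-1}$, and our goal is the following result.

\begin{theorem}[Existence of caps]\label{thm:caps}
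Let $u_0:\rn\to\R$ be smooth and $(n-1)$-convex. For every $x_0\in\rn$ and $H\in\R$ there are a ball $B$ centered at $x_0$ and a smooth $(n-1)$-convex function $w$ on $\overline B$ such that
$$w<u_0\ \text{ on }\bd B,\qquad w(x_0)>H.$$
\end{theorem}

We rely on the solvability of the Dirichlet problem, due to Ivochkina \cite{I} (see also \cite{ILT}, and \cite[Theorem 1]{LC} for a more general statement). We need only this special case.

\smallskip
\noindent (D) \emph{Let $w\in C^\infty(\overline B_R)$ be $(n-1)$-convex. Let $\chi\in C^\infty(\overline B_R)$ satisfy $0<\chi<S_{n-1}[w]$ in $\overline B_R$ and $\chi<R^{1-n}$ on $\bd B_R$. Then there is a unique $(n-1)$-convex $v\in C^\infty(\overline B_R)$ with $S_{n-1}[v]=\chi$ in $B_R$ and $v=w$ on $\bd B_R$.}
\smallskip

In this situation $v-w$ has no interior local minimum, because at such a point we would have $S_{n-1}[v]\ge S_{n-1}[w]$. In particular $v>w$ in $B_R$.

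We begin with an integral bound of Trudinger \cite{T}. It requires no control of the gradient, and this is why no growth condition appears in Theorem \ref{thm:caps}.

\begin{proposition}\label{prop:mass}
If $v$ is smooth and $(n-1)$-convex on $\overline B_{2r}$, then $\int_{B_r}S_{n-2}[v]\,dx\le C(n)\,r^2$.
\end{proposition}

\begin{proof}
The cone $L(|x|-\frac32r)$ is $(n-1)$-convex away from the origin. For large $L$, Proposition \ref{prop:glue}(ii) gives an $(n-1)$-convex $\tilde v$ which equals $v$ on $B_r$ and equals this cone near $\bd B_{2r}$. Let $V=D\tilde v/\sqrt{1+|D\tilde v|^2}$. The positive function $S_{n-2}[\tilde v]$ is the sum of the principal minors of $DV$ of order $n-2$. Its integral over $B_{2r}$ therefore depends only on the boundary values of $V$. These are the values of the linear field $\vartheta x/(2r)$, where $\vartheta=L/\sqrt{1+L^2}<1$. So the integral is at most $\binom n2(2r)^{2-n}|B_{2r}|$.
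\end{proof}

The next proof applies the logarithmic cut-off argument, familiar from stable minimal surfaces \cite{FS}, along a path of solutions.

\begin{proposition}[Capacity estimate]\label{prop:cap}
Let $R\ge16$, let $w\in C^\infty(\overline B_R)$ be $(n-1)$-convex, and let $0<\epsilon<\min\{R^{1-n},\frac12\min S_{n-1}[w]\}$. If $v$ is given by \emph{(D)} with $\chi=\epsilon$, then
$$\int_{B_2}\frac{S_{n-1}[w]}{v-w}\,dx\le\frac{C(n)}{\log R}.$$
\end{proposition}

\begin{proof}
Choose $\mu\in C_c^\infty(B_3)$ with $0\le\mu\le\frac12S_{n-1}[w]$, and with equality on the right in $B_2$. For $s\in[0,1]$, let $v_s$ be given by (D) with $\chi=\epsilon+s\mu$. Then $v_0=v$ and $v_1\ge w$. By uniqueness and the implicit function theorem, $v_s$ is smooth in $s$. Put $\phi_s=-\bd_sv_s$.

Write $W=\sqrt{1+|Dv_s|^2}$, $g=I+Dv_s\otimes Dv_s$ and $V=Dv_s/W$. Then $\bd_sV=-W^{-1}g^{-1}D\phi_s$. The derivative of a sum of principal minors of $DV$ with respect to the entries of $DV$ is divergence free. Hence
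$$-\operatorname{div}(a_sD\phi_s)=\mu\ \text{ in }B_R,\qquad\phi_s=0\ \text{ on }\bd B_R,$$
where $a_s=W^{-1}g^{-1/2}\,\mathcal T g^{-1/2}$, and $\mathcal T$ is the derivative of $S_{n-1}$ at the symmetric matrix $W^{-1}g^{-1/2}D^2v_s\,g^{-1/2}$. Thus $a_s$ is symmetric and $0<a_s\le2S_{n-2}[v_s]\,I$. By the strong maximum principle, $\phi_s>0$ in $B_R$.

Let $\eta=1$ on $B_3$, $\eta=\log(R/(2|x|))/\log(R/6)$ on $B_{R/2}\setminus B_3$, and $\eta=0$ elsewhere. Multiplying the equation by $\eta^2/\phi_s$ and completing the square gives
$$\int\frac{\mu}{\phi_s}\le\int a_s(D\eta,D\eta)\le\frac{C}{(\log R)^2}\int_{B_{R/2}\setminus B_3}\frac{S_{n-2}[v_s]}{|x|^2}\le\frac{C}{\log R}.$$
In the last step we applied Proposition \ref{prop:mass} to each dyadic annulus. Finally, $v-w\ge\int_0^1\phi_s\,ds$, so $(v-w)^{-1}\le\int_0^1\phi_s^{-1}ds$ by Jensen's inequality. Integration in $s$ completes the proof.
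\end{proof}

With $w=u_0$, this shows that $v$ is large on most of $B_2$. Since there is no gradient bound, $v$ might still be small on a thin set. The next result finds a curve of bounded geometry along which $v$ would then be small.

\begin{proposition}\label{prop:curve}
Let $v_j$ be smooth $(n-1)$-convex functions on $\overline B_2$. Suppose that $v_j\le M$ on a simple polygonal arc $\gamma_j\subset\overline B_1$ from $0$ to a point $b_j\in\bd B_1$. Then, after passing to a subsequence and rotating $\rn$, there are an open interval $I$ and smooth maps $c_j:\overline I\to\R^{n-1}$, convergent in $C^2$, such that the curves $\{(c_j(s),s):s\in \overline I\}$ lie in $\overline B_1\cap\{v_j\le M+2\}$.
\end{proposition}

\begin{proof}
The boundary of the strip $\gamma_j\times[-1,1]\subset\rno$ is a polygonal Jordan curve. It consists of the three arcs
$$J^0_j=\{b_j\}\times[-1,1],\qquad J^\pm_j=\big(\gamma_j\times\{\pm1\}\big)\cup\big(\{0\}\times\pm[0,1]\big).$$
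By the Douglas--Rad\'o theorem \cite{C}, there is a continuous map $Y_j=(X_j,Z_j)$ from the closed unit disc to $\rn\times\R$ which is harmonic and weakly conformal inside, and which maps the circle homeomorphically onto this curve. After a conformal or anticonformal change of variable, three fixed arcs of the circle are mapped onto $J^0_j,J^+_j,J^-_j$. By the maximum principle, $|X_j|\le1$ and $|Z_j|\le1$.

Let $\Phi$ be given by Proposition \ref{prop:glue}(i) for $w=v_j-M-1$. Since $\Gamma=\Gamma_{n-1}$, the trace of $D^2\Phi$ on every $2$-plane is positive. So $\Phi\circ Y_j$ is subharmonic. It is nonpositive on the circle, and hence everywhere. This means that
$$v_j\circ X_j\le M+1+Z_j\le M+2.$$

Along a subsequence, the boundary values of $Y_j$ converge weakly-$*$ in $L^\infty$, and $Y_j$ converges smoothly in the interior to the Poisson integral $Y=(X,Z)$ of the limit. Suppose that $Y$ is constant. Then the mean of $Y_j$ over each of the three arcs converges to this constant. Since $|x|\le\pm x_{n+1}$ on $J_j^\pm$, we get $X=0$. Since $x=b_j$ on $J_j^0$, we get $|X|=1$, a contradiction.

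Thus $Y$ is nonconstant and weakly conformal, so it has rank two at some point. There $DX\ne0$, and $X$ maps a short segment through this point to a regular arc. After a rotation, this arc is a graph over an interval of the $x_n$-axis. The images of the segment under $X_j$ contain the required curves.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{thm:caps}}]
We may assume that $x_0=0$. For $R\ge16$, choose $0<\epsilon_R<\min\{R^{1-n},\frac12\min_{\overline B_R}S_{n-1}[u_0]\}$, and let $v_R$ be given by (D) with $w=u_0$ and $\chi=\epsilon_R$. We claim that $v_R(0)\to\infty$. Then $w=v_R-1$ proves the theorem for large $R$.

Suppose instead that $v_j(0)-u_0(0)<M_0$, where $v_j=v_{R_j}$ and $R_j\to\infty$. Since $v_j-u_0$ has no interior local minimum, the component of $\{v_j-u_0<M_0\}$ containing $0$ leaves $\overline B_1$. Hence Proposition \ref{prop:curve} applies with $M=M_0+\max_{\overline B_1}u_0$. Let $I$ and $c_j$ be as in its conclusion.

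We now perturb $u_0$ so that a definite amount of $S_{n-1}$ concentrates along these curves. Write $x=(x',x_n)$. Fix $0\le\eta\in C_c^\infty(B_2\cap\{x_n\in I\})$ which equals $1$ near a point of the limit curve. There are a compact interval $I'\subset I$ and positive numbers $\sigma_j\to0$ such that, for large $j$, we have $\eta=1$ near the tube
$$U_j=\{|x'-c_j(x_n)|\le\sigma_j,\ x_n\in I'\},$$
and $v_j\le M+3$ on $U_j$. For a small constant $\beta>0$, set
$$w_j=u_0+\beta\,\eta\,\rho_j(x'-c_j(x_n)),\qquad\rho_j(\xi)=\sqrt{|\xi|^2+\sigma_j^2}.$$
Since $|D\rho_j|\le1$ and the $c_j$ are bounded in $C^2$, we have, uniformly in $j$,
$$Dw_j=Du_0+O(\beta),\qquad D^2w_j=D^2u_0+O(\beta)+\beta\eta P_j.$$
Here $P_j=J_j^T\,D^2\rho_j\,J_j\ge0$, and $J_j$ is the differential of $x\mapsto x'-c_j(x_n)$. Fix $\beta$ so small that $\lambda(D^2w_j-\beta\eta P_j,Dw_j)$ stays in a fixed compact subset of $\Gamma_{n-1}$ on $\overline B_2$. Then $w_j$ is $(n-1)$-convex, $S_{n-1}[w_j]\ge c>0$ on $B_2$, and $w_j=u_0$ outside $B_2$. So for large $j$, Proposition \ref{prop:cap} applies to $w_j$ and $\epsilon_{R_j}$, with the same function $v_j$.

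Being concave and homogeneous, $S_{n-1}^{1/(n-1)}$ is superadditive. As $Dw_j$ is bounded on $B_2$, it follows that on $U_j$
$$S_{n-1}[w_j]\ge S_{n-1}\big(\lambda(\beta P_j,Dw_j)\big)\ge c\,S_{n-1}(P_j)\ge c\det D^2\rho_j.$$
The map $D\rho_j$ sends $\{|\xi|\le\sigma_j\}$ onto the ball of radius $1/\sqrt2$ in $\R^{n-1}$. Therefore $\int_{U_j}S_{n-1}[w_j]\,dx\ge c>0$, with $c$ independent of $j$. On $U_j$ we also have $0<v_j-w_j\le M+3-\min_{\overline B_2}u_0$. Proposition \ref{prop:cap} now gives $c\le C/\log R_j$, which is false for large $j$.
\end{proof}

\section{Long time existence}

We now combine the previous sections. The solution will be a limit of closed solutions $\Sigma^R_t$, whose initial data contain the graph of $u_0$ over $B_R$. These need not be convex. We prevent them from becoming singular by means of the last function in Proposition \ref{prop:evol}, whose use for star-shaped hypersurfaces goes back to Smoczyk \cite{S}.

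\begin{proof}[Proof of Theorem {\em\ref{thm:exist}}]
\noindent{\em Step 1: The approximating hypersurfaces.} Fix $R\ge1$. Choose $\Lambda\ge1$ so large that the paraboloid $P(x)=\Lambda(|x|^2-2R^2)$ lies below $u_0$ on $\bd B_R$ and above $u_0$ on $\bd B_{2R}$. Proposition \ref{prop:glue}(ii) gives an admissible function $\tilde u$ on $\overline B_{2R}$ which equals $u_0$ on $B_R$ and $P$ near $\bd B_{2R}$.

Fix a smooth closed hypersurface $\mathcal C$ with positive principal curvatures whose part below height $2$ is the paraboloid $x_{n+1}=|x|^2$. For large $L$, let $\mathcal C_L$ be its image under
$$(x,x_{n+1})\mapsto\big(\sqrt{L/\Lambda}\;x,\ Lx_{n+1}-2\Lambda R^2\big).$$
The interior point $\vec e_{n+1}$ is mapped to $Y=H_R\,\vec e_{n+1}$, where $H_R=L-2\Lambda R^2$. The lower part of $\mathcal C_L$ is the graph of $P$. Replacing $P$ by $\tilde u$ over $B_{2R}$, we obtain a closed embedded admissible hypersurface $\Sigma^R_0$. Let $\Sigma_t^R$ be its smooth evolution by \eqref{flow}, and set
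$$\zeta=H_R^{-1}\big(\langle Y-F,\vec n\rangle-2(R-t)f\big).$$

The form $h_{ij}/\langle Y-F,\vec n\rangle$ is invariant under affine maps, and the map above stretches all lengths by at least $\sqrt{L/\Lambda}$. Hence $f\le C\lambda_{\max}\le C\Lambda L^{-1}\langle Y-F,\vec n\rangle$ on $\mathcal C_L$. On the graph of $\tilde u$, we have $\zeta\to\nu$ uniformly as $L\to\infty$. We can therefore fix $L$ so large that $H_R\ge R$, that $\zeta>0$ on $\Sigma_0^R$, and that $\zeta\ge\nu/2$ on the graph of $\tilde u$.

\medskip
\noindent{\em Step 2: $\Sigma^R_t$ exists for $0\le t<R$.} By \eqref{eq:jac}, the minima of $f$ and $\zeta$ do not decrease. By \eqref{eq:h}, concavity and the maximum principle for tensors, an inequality $h^i_j\le C\zeta\,\delta^i_j$ is preserved. The hypersurfaces remain in a bounded region, and
\begin{equation}\label{eq:zeta}
0<\zeta\le\nu+|F|/R\qquad\text{for }t\le R.
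\end{equation}
So the curvatures are bounded and $f$ is bounded below, which confines $\lambda$ to a compact subset of $\Gamma$. By the Evans--Krylov and Schauder estimates, the solution exists on $[0,R)$.

The hypersurfaces stay embedded and the regions they enclose decrease. Indeed, two sheets separated by the exterior move apart because $f>0$. Two sheets separated by the interior cannot touch, because both have positive mean curvature. In particular, the part of $\Sigma^R_t$ over $B_R$ lies in $K_0$.

\medskip
\noindent{\em Step 3: Cut-off functions.} Fix $T>0$ and $X_0\in K_0$. We claim that there are a ball $B\subset\rn$ and a smooth function $\Phi$ on $\overline B\times\R\times[0,T]$ such that:
\begin{enumerate}
\item[(a)] $\Phi(X_0,t)>0$ for all $t\in[0,T]$;
\item[(b)] $\{\Phi\ge0\}\cap(K_0\times[0,T])$ is a compact subset of $B\times\R\times[0,T]$;
\item[(c)] the right hand side of \eqref{eq:Phi} is nonpositive on every admissible hypersurface.
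\end{enumerate}
In case (i), take $\Phi=e^{N(w-x_{n+1})}-1$, where $w$ is given by Theorem \ref{thm:caps} with $(x_0,H)=X_0$. Since $\Gamma\supset\Gamma_{n-1}$, the function $w$ is admissible, and (c) follows from Proposition \ref{prop:glue}(i). In case (ii), take $\Phi=M-|X|^2-2t\sup_\Gamma\sum_if_i$. In case (iii), take $\Phi=M+\ell(x)-x_{n+1}$. In the last two cases we choose first $M$ and then $B$ large.

Let $\psi=\max(\Phi,0)$ over $B$ and $\psi=0$ elsewhere. For all large $R$, $\psi$ restricts to a cut-off function on $\Sigma_t^R$, $t\in[0,T]$, with $\psi+|\nabla\psi|$ bounded independently of $R$. At $t=0$ its support is a fixed compact piece of the graph of $u_0$. Theorem \ref{thm:grad} gives $f\ge c\psi$ and $\zeta\ge c\psi$, with $c>0$ independent of $R$. Given $\delta>0$, it follows from \eqref{eq:zeta} that $\nu\ge c\delta/2$ on $\{\psi\ge\delta\}$ for large $R$. Theorem \ref{thm:curv}, applied to $\max(\psi-\delta,0)$, then bounds $\lambda_{\max}$ on $\{\psi\ge2\delta\}$.

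A covering argument now gives the following. For every compact set $K\subset K_0$ there is a constant $C$ such that, for all large $R$,
\begin{equation}\label{eq:loc}
\nu^{-1}+f^{-1}+\lambda_{\max}\le C\qquad\text{on }\Sigma^R_t\cap K,\quad0\le t\le T.
\end{equation}

\medskip
\noindent{\em Step 4: Passing to the limit.} Fix $r$ and $T$. By comparison with shrinking spheres, there is a height $H$ such that $\overline B_r\times\{H\}$ is strictly enclosed by $\Sigma^R_t$ for $t\le T$ and all large $R$. Apply \eqref{eq:loc} with $K=K_0\cap(\overline B_r\times(-\infty,H])$. Below height $H$, an upward vertical line over $\overline B_r$ can cross $\Sigma_t^R$ only inwards, so it does so exactly once. This part of $\Sigma_t^R$ is thus the graph of a solution $u^R$ of \eqref{flow} with $u^R(\cdot,0)=u_0$.

By \eqref{eq:loc}, the functions $u^R$, $Du^R$, $D^2u^R$ and $u^R_t$ are bounded independently of $R$, and the curvatures lie in a fixed compact subset of $\Gamma$. The equation is therefore uniformly parabolic and concave in $D^2u^R$. The interior Evans--Krylov and Schauder estimates bound all derivatives on compact subsets of $B_r\times(0,T]$. A diagonal subsequence converges locally uniformly on $\rn\times[0,\infty)$, and smoothly for $t>0$, to the required solution.
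\end{proof}

\section{Non-existence}\label{sec:non}

In this last section we prove Theorem \ref{thm:non}, and then deduce Theorem \ref{thm:main} and Corollary \ref{cor}. Let $f$ be as in Theorem \ref{thm:non}. We write
$$x=(y,z)\in\R^{k-1}\times\R^d,\qquad d=n-k+1\ge3.$$
Let $\Pi$ be the matrix of the projection $x\mapsto y$, and let $\operatorname{tr}_z$ be the trace in the $z$ variables. We first estimate the speed near a convex cylinder.

\begin{proposition}\label{prop:alg}
For every $C_0$ there is $c_0\in(0,1)$ with the following property. Let $p\in\rn$, let $J$ be a $(k-1)\times n$ matrix, let $E$ be symmetric, and suppose that
$$|p|\le c_0,\quad|J-\Pi|\le c_0,\quad|E|\le C_0,\quad\operatorname{tr}_zE\ge1,\quad0<\mu\le c_0\Lambda.$$
If $M\ge\Lambda J^TJ+\mu E$, then $\lambda(M,p)\in\Gamma_k$ and $f(\lambda(M,p))\ge c_0\Lambda^{\alpha-b}\mu^b$.
\end{proposition}

\begin{proof}
By monotonicity and homogeneity we may assume that $\Lambda=1$ and $M=J^TJ+\mu E$. For small $c_0$, the vector $\lambda(M,p)$ is close to $\lambda^*$, so $S_1,\dots,S_{k-1}$ are positive. Next, $S_k(\lambda(M,p))$ is a polynomial in $\mu$ with bounded coefficients. Its constant term vanishes, because $J^TJ$ has rank $k-1$. The coefficient of $\mu$ is continuous in $(p,J,E)$, and equals $\operatorname{tr}_zE$ when $p=0$ and $J=\Pi$. Hence $S_k\ge\mu/2$ for small $c_0$, and the hypothesis $f\ge cS_k^b$ applies.
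\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{thm:non}}]
\noindent{\em Step 1: The initial graph.} Put $\kappa=\alpha+1-2b$. Condition \eqref{eq:serrin} reads $(d-2)\kappa>2b$. So $\kappa>0$, and we can fix $\delta$ and $\gamma$ with
\begin{equation}\label{eq:exp}
0<\delta<d-2,\qquad\delta\kappa>2b,\qquad\gamma\ge2,\qquad\gamma\kappa\ge\alpha+1-b.
\end{equation}
Let $h(x)=\epsilon\jx^{-\delta}$, where $\epsilon\in(0,1)$ will be chosen below. Then $|Dh|\le\delta h/\jx$, and
$$-\Delta_zh=\delta h\jx^{-2}\Big(d-(\delta+2)\frac{|z|^2}{\jx^2}\Big)\ge\mu_0:=\delta(d-2-\delta)\,h\jx^{-2}.$$
Thus $-D^2h=\mu_0E$, where $\operatorname{tr}_zE\ge1$ and $|E|\le C_0(n,\delta)$. Let $c_0$ be given by Proposition \ref{prop:alg}. We may take it as small as we wish.

Set $\epsilon_0=c_0/(12n)$. For $i\ge1$, let $\theta_i=2^{-i}\epsilon_0$ and $y_i=2^{i^2}\vec e_1\in\R^{k-1}$. Let $\varphi_0(y)=\epsilon_0\sum_{j=1}^{k-1}\int_0^{\langle y,\vec e_j\rangle}\arctan s\,ds$, and define
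\begin{align*}
\varphi(y)&=\varphi_0(y)+\sum_i\theta_i\big(|y-y_i|-|y_i|\big),\\
u_0(x)&=\varphi_0(y)+\sum_i\theta_i\Big(\sqrt{|y-y_i|^2+h(x)^2}-|y_i|\Big)-h(x).
\end{align*}
The function $\varphi$ is convex, and the Lipschitz constants of its terms add up to at most $c_0/4$. The second series converges locally uniformly with all its derivatives, so $u_0$ is smooth. Moreover,
\begin{equation}\label{eq:between}
\varphi-h\le u_0\le\varphi.
\end{equation}
We can write $u_0=\varphi_0(y)+\Psi(y,h(x))$, where $\Psi(y,s)$ is convex and $-1\le\Psi_s\le-\frac12$. Therefore
$$|Du_0|\le\frac{c_0}4+\delta\epsilon,\qquad D^2u_0\ge\epsilon_0\jx^{-2}\,\Pi^T\Pi+|\Psi_s|\,\mu_0E.$$
Fix $\epsilon$ so small that $\delta\epsilon\le c_0/4$ and $\mu_0\le c_0\epsilon_0\jx^{-2}$. Then $|Du_0|\le c_0$, and $u_0$ is $k$-convex by Proposition \ref{prop:alg}.

Suppose from now on that $u$ is a solution on $[0,T]$ with initial value $u_0$. Since $f\ge0$, we have $u\ge u_0$.

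\medskip
\noindent{\em Step 2: The solution stays below the edges of $\varphi$.} We first show that $u-u_0$ is bounded. Choose $r_0>T$ with $f(1,\dots,1)<(r_0-T)^\alpha$. Given $x_0$, consider the closed ball of radius $r_0-t$ centered at $(x_0,u_0(x_0)+2r_0)$. At $t=0$ it lies strictly above the graph. At a first contact, the graph would have normal speed at least $1$ and all curvatures at most $(r_0-T)^{-1}$, which is impossible. Hence $u\le u_0+2r_0$.

Next we claim that
\begin{equation}\label{eq:above}
u(y_i,z,t)\le\varphi(y_i)\qquad\text{for all }i,\ z\text{ and }t.
\end{equation}
For $\sigma,\sigma'\in(0,1)$, consider the function
$$u-\varphi(y_i)-\sqrt{\sigma^2+|y-y_i|^2}-\sigma t-\sigma'\jx.$$
By \eqref{eq:between} and the bound just proved, it is negative at $t=0$ and tends to $-\infty$ as $|x|\to\infty$. At a positive maximum we would have $u_t\ge\sigma$, $|Du|\le2$ and $D^2u\le\sigma^{-1}\Pi^T\Pi+\sigma'I$. By the min-max principle, the curvatures in decreasing order would be at most the entries of $\sigma^{-1}\lambda^*+\sigma'(1,\dots,1)$. Thus
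$$\sigma\le3f\big(\sigma^{-1}\lambda^*+\sigma'(1,\dots,1)\big).$$
This is false for small $\sigma'$, because $\lambda^*\in\bd\Gamma_k$. Letting $\sigma'\to0$ and then $\sigma\to0$ proves \eqref{eq:above}.

\medskip
\noindent{\em Step 3: A barrier which reaches an edge.} For $\xi\in\R^{k-1}$ and $\tau\in[0,1]$, let
$$V(\xi,\tau)=\max_{|q|\le1}\big(\langle q,\xi\rangle-\omega^\gamma\big),\qquad\omega=1-\tau+|q|^2.$$
Then $V$ is continuous and $V\le|\xi|$. Suppose that $\tau<1$ and $V(\xi,\tau)>|\xi|-1$. At the maximizing $q$ we then have $0<\omega<1$, so $\tau>0$ and $|q|<1$. Near such a point, $V$ is the Legendre transform of the smooth function $q\mapsto\omega^\gamma$, which satisfies $0<D_q^2\,\omega^\gamma\le4\gamma^2\omega^{\gamma-1}I$. So $V$ is smooth there, and
\begin{equation}\label{eq:V}
|\xi|\le2\gamma,\quad DV=q,\quad V-\langle\xi,DV\rangle=-\omega^\gamma,\quad V_\tau=\gamma\omega^{\gamma-1},\quad D^2V\ge\frac{\omega^{1-\gamma}}{4\gamma^2}I.
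\end{equation}

Fix a large $i$ with $1/i\le T$, and write $\theta=\theta_i$. Since $\varphi-\theta|y-y_i|$ is convex, there is an affine function $\ell(y)$ with
$$\ell(y_i)=\varphi(y_i),\qquad\ell+\theta|y-y_i|\le\varphi,\qquad|D\ell|\le c_0/4.$$
For $0\le t\le1/i$, define
$$w(x,t)=\ell(y)+h(x)\,V(\xi,\,it),\qquad\xi=\frac{\theta\,(y-y_i)}{h(x)}.$$
We claim that $w\le u$ if $i$ is large enough.

Suppose that $w>u$ somewhere in $\rn\times[0,t']$, where $t'<1/i$. Since $w\le\varphi$ and $u\ge\varphi-h$, we have $w-u\le h$, and $h\to0$ at infinity. So $w-u$ attains a positive maximum on $\rn\times[0,t']$. At the maximum point,
$$w>u\ge\ell+\theta|y-y_i|-h,$$
that is, $V>|\xi|-1$. Hence $t>0$ and \eqref{eq:V} holds there. In particular $|y-y_i|\le2\gamma/\theta$, so for large $i$
\begin{equation}\label{eq:far}
\jx\ge\tfrac12|y_i|=2^{i^2-1}.
\end{equation}

Let $J=\Pi-\theta^{-1}\xi\otimes Dh$. Differentiating $w$ and using \eqref{eq:V}, we find at this point
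\begin{align*}
u_t&\le w_t=i\gamma h\,\omega^{\gamma-1},\\
Du&=Dw=\Pi^T(D\ell+\theta q)-\omega^\gamma Dh,\\
D^2u&\ge D^2w=\frac{\theta^2}{h}\,J^TD^2V\,J-\omega^\gamma D^2h\ \ge\ \Lambda J^TJ+\mu E,
\end{align*}
where
$$\Lambda=\frac{\theta^2\omega^{1-\gamma}}{4\gamma^2h},\qquad\mu=\omega^\gamma\mu_0.$$
We have $|Du|\le c_0$. With constants independent of $i$, we also have $|J-\Pi|\le C(\theta\jx)^{-1}$ and $\mu/\Lambda\le C(\theta\jx)^{-2}$. By \eqref{eq:far}, both are at most $c_0$ for large $i$. Proposition \ref{prop:alg} then gives $u_t\ge f\ge c_0\Lambda^{\alpha-b}\mu^b$. Using \eqref{eq:exp} and $\omega<1$, we conclude that
$$1\ge\frac{u_t}{w_t}\ge\frac ci\,\theta^{2(\alpha-b)}\,\omega^{\alpha+1-b-\gamma\kappa}\,h^{-\kappa}\jx^{-2b}\ge\frac ci\,\theta_i^{2(\alpha-b)}\,2^{(i^2-1)(\delta\kappa-2b)},$$
with $c>0$ independent of $i$ and $t'$. The right hand side tends to infinity with $i$. This contradiction proves the claim for $t<1/i$, and it extends to $t=1/i$ by continuity.

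\medskip
\noindent{\em Step 4: The singularity.} For $|\xi|\le2\gamma$ we have $V(\xi,1)=c_\gamma|\xi|^{2\gamma/(2\gamma-1)}$, with $c_\gamma>0$. Let $U(y)=u(y,0,1/i)$. By Step 3 and \eqref{eq:above}, there is $c>0$ such that
$$U(y_i+e)+U(y_i-e)-2U(y_i)\ge c\,|e|^{2\gamma/(2\gamma-1)}$$
for all small $e\in\R^{k-1}$. The exponent is less than $2$. So $u(\cdot,1/i)$ is not of class $C^2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{thm:main}} and Corollary {\em\ref{cor}}]
A nonnegative concave function on the half-space $\Gamma_1$ is constant along every line parallel to $\bd\Gamma_1$. So a concave speed on $\Gamma_1$ is a multiple of $S_1$, and Theorem \ref{thm:exist}(ii) applies. For $k=n-1$ we use Theorem \ref{thm:exist}(i). For $k=n$ we use Theorem \ref{thm:exist}(iii), with $\ell$ a tangent plane of $u_0$.

Let $2\le k\le n-2$. For $\alpha=1$, condition \eqref{eq:serrin} reads $b<1-\frac1{n-k}$, so it holds whenever $b<\frac12$. The function $(S_1S_k)^{1/(k+1)}$ is a weighted geometric mean of $S_1$ and $S_k^{1/k}$, and is therefore a concave speed on $\Gamma_k$. Theorem \ref{thm:non} applies to it with $b=\frac1{k+1}<\frac12$. This proves Theorem \ref{thm:main}.

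For $f=Q_k$ with $k\ge2$, we have
$$\sum_if_i=(n-k+1)-(n-k+2)\frac{S_kS_{k-2}}{S_{k-1}^2}\le n-k+1,$$
so Theorem \ref{thm:exist}(ii) applies. Together with Theorem \ref{thm:main}, this gives the first statement of the corollary. The other two statements follow from Theorem \ref{thm:non} with $(\alpha,b)=(1,\frac1{k-l})$ and $(\alpha,b)=(k,1)$, respectively.
\end{proof}

\end{document}
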